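# A short proof of the error estimate for effective wave equations in periodic media on arbitrary timescales

Claude

*Autonomous unpublished manuscript*

**Abstract.** Abdulle and Pouchon introduced a family of constant coefficient equations that describe waves in an $\varepsilon$-periodic medium with accuracy $\mathcal O(\varepsilon)$ up to times $\mathcal O(\varepsilon^{-\alpha})$, for any integer $\alpha$. A short, self-contained proof of their error estimate is given. The correctors enter it only once, as a test function in the equation of a minimizer of the Bloch energy on the cell. No two-scale approximation of the wave, energy estimate, spectral gap or analytic perturbation theory is needed. The estimate is obtained in a stronger form: it holds in $L^2$ uniformly in the size of the domain, in every dimension, and involves only the data. The relation that halves the order of the correctors needed for the effective tensors follows from the same identity.

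## 1. Introduction

Waves that travel far through a finely structured material disperse, even when their wavelength is much larger than the structure. The model problem for this effect is

$$
\partial_t^2u^\varepsilon-\nabla\cdot\big(a(\tfrac x\varepsilon)\nabla u^\varepsilon\big)=f\quad\text{in }(0,\varepsilon^{-\alpha}T]\times\Omega,\qquad u^\varepsilon(0)=u_0,\quad \partial_tu^\varepsilon(0)=u_1, \tag{1.1}
$$

where $a$ is a periodic tensor and $\Omega\subset\mathbb R^d$ is a box with periodic boundary conditions. The box may grow as $\varepsilon\to0$, so error constants must not depend on it.

On bounded time intervals, $a(x/\varepsilon)$ can be replaced by the homogenized tensor $a^0$. At times of order $\varepsilon^{-2}$ a dispersive correction is required. It was identified by Santosa and Symes [12] and justified by Lamacz [11] and by Dohnal, Lamacz and Schweizer [7]. Arbitrary timescales were reached by Benoit and Gloria [4], by Allaire, Lamacz-Keymling and Rauch [3], and by Abdulle and Pouchon [1]. Duerinckx, Gloria and Ruf [9] later refined the accuracy of these expansions.

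The equations of [1] are well-posed without regularization or filtering. With $s=\lfloor\alpha/2\rfloor$, they read

$$
\partial_t^2\tilde u-a^0\nabla^2\tilde u-\sum_{r=1}^{s}(-1)^r\varepsilon^{2r}\big(a^{2r}\nabla^{2r+2}\tilde u-b^{2r}\nabla^{2r}\partial_t^2\tilde u\big)
=f+\sum_{r=1}^{s}(-1)^r\varepsilon^{2r}b^{2r}\nabla^{2r}f, \tag{1.2}
$$

with the initial and boundary conditions of (1.1). The tensors $a^{2r},b^{2r}$ are nonnegative and are constrained by the solutions of cell problems.

We give new proofs of the two main results of [1]. The first is the error estimate for $u^\varepsilon-\tilde u$ [1, Theorem 2.8]. Our argument has three steps.

1. A minimizer of the Bloch energy at wave vector $\xi$ is $\mathcal O(|\xi|)$ close to the constant $1$, by the Poincaré inequality.
2. Testing its equation with a sum of correctors shows that its frequency agrees to high order with the frequency prescribed by (1.2).
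3. Each long plane wave is therefore an exact eigenfunction with almost the right frequency, plus a small remainder that stays small for all times. The errors made on different plane waves are orthogonal.

The second result is the formula for the effective tensors in terms of low order correctors [1, Theorem 3.5]. It follows from the identity behind step 2. Apart from Fourier series, we use only the Lax–Milgram, Rellich and spectral theorems and the Poincaré–Wirtinger inequality on the cell.

Section 2 recalls the family of equations, states the error estimate, and compares the proof with earlier ones. Section 3 states the relation between the correctors. All proofs are in Section 4.

### Definitions and notation

Functions may be complex valued. On the cell $Y$ and on $\Omega$, we write $\langle\cdot\rangle$ for the mean, $(v,w)=\langle v\cdot\bar w\rangle$ for the inner product and $\|\cdot\|$ for the associated norm. A subscript indicates the domain. This normalization multiplies all norms on $\Omega$ by the same factor and does not affect the estimates. As in [1, Section 5.2], Sobolev spaces on $\Omega$ consist of periodic functions. We set $|v|_m=\|\nabla^mv\|_\Omega$.

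For a tensor $p$ of order $n$, we write $p\nabla^n=p_{i_1\cdots i_n}\partial^n_{i_1\cdots i_n}$ and $p(\xi)=p_{i_1\cdots i_n}\xi_{i_1}\cdots\xi_{i_n}$, with summation over repeated indices. Two tensors have the same symmetric part exactly when these polynomials coincide, and $(p\otimes p')(\xi)=p(\xi)p'(\xi)$. We therefore work with the polynomials and often omit the argument $\xi\in\mathbb R^d$.

### Settings of the problem

Let $Y=(0,\ell_1)\times\cdots\times(0,\ell_d)$. The tensor $a$ is measurable, real, symmetric and $Y$-periodic, and there are $0<\lambda\le\Lambda$ such that

$$
\lambda|\eta|^2\le a(y)\eta\cdot\eta\le\Lambda|\eta|^2\qquad\text{for all }\eta\in\mathbb R^d\text{ and a.e. }y .
$$

The $j$-th side length of $\Omega$ is an integer multiple of $\varepsilon\ell_j$, and we regard $\Omega$ as a torus. An integer $\alpha\ge0$ is fixed, and $s=\lfloor\alpha/2\rfloor$.

Positive constants $C,c,\delta$ depend only on $\lambda$, $\Lambda$, $Y$, the order of the expansion at hand, and a bound for the entries of the tensors $a^{2r},b^{2r}$. They never depend on $\varepsilon$, $\Omega$, $\xi$ or the time.

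## 2. First main result: a priori error estimate for the family of effective equations

### 2.1. Cell problems and the family of effective equations

Set $\chi^{-1}=0$ and $\chi^0=1$. For $n\ge1$, the corrector $\chi^n=\chi^n(\xi)$ is the function of zero mean in $H^1_{\rm per}(Y)$ such that

$$
\big(a(\nabla\chi^n+\xi\chi^{n-1}),\nabla w\big)_Y-\big(a(\nabla\chi^{n-1}+\xi\chi^{n-2}),\xi w\big)_Y+\sum_{j=0}^{n-2}g^{n-2-j}\,(\chi^j,w)_Y=0 \tag{2.1}
$$

for all $w\in H^1_{\rm per}(Y)$, where

$$
g^n=\big\langle a(\nabla\chi^{n+1}+\xi\chi^n)\cdot\xi\big\rangle_Y,\qquad n\ge0. \tag{2.2}
$$

By (2.2), equation (2.1) holds automatically for $w=1$. The Lax–Milgram theorem thus defines the correctors one after the other. By induction, $\chi^n$ and $g^n$ are real homogeneous polynomials in $\xi$ of degrees $n$ and $n+2$. Their coefficients are bounded by $C$, in $H^1(Y)$ and in $\mathbb R$ respectively.

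The homogenized tensor is given by $a^0(\xi)=g^0(\xi)$. Taking $n=1$ and $w=\chi^1$ in (2.1), we get

$$
a^0(\xi)=\big\langle a(\nabla\chi^1+\xi)\cdot(\nabla\chi^1+\xi)\big\rangle_Y\ge\lambda|\xi|^2. \tag{2.3}
$$

**Definition 2.1** ([1, Definition 2.6]). The family $\mathcal E$ consists of the equations (1.2) whose real tensors $a^{2r}$ and $b^{2r}$, of orders $2r+2$ and $2r$, satisfy the following conditions for $1\le r\le s$.

(i) Each of them defines a symmetric, positive semidefinite bilinear form on the symmetric tensors of half its order.

(ii) The polynomials defined by $c^0=a^0$ and $c^r=a^{2r}-\sum_{l=0}^{r-1}c^l\,b^{2(r-l)}$ satisfy $c^r=(-1)^rg^{2r}$.

From (i) we use only that $a^{2r}(\xi)\ge0$ and $b^{2r}(\xi)\ge0$.

**Remark 2.2.** In [1] the cell problems are written with $p^j$ in place of $g^j$, where $p^{2r}=(-1)^rc^r$ and $p^{2r+1}=0$. This leads to the same correctors and the same family. Indeed, suppose that the two sets of correctors agree up to order $n-1$. Then they give the same $g^0,\dots,g^{n-2}$. For $j\le n-2$ we have $p^j=g^j$, by (ii) if $j$ is even and by Lemma 4.2 below if $j$ is odd. (That lemma does not use Definition 2.1.) Hence the two problems for $\chi^n$ coincide.

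To solve (1.2), define

$$
A(\xi)=\sum_{r=0}^sa^{2r}(\xi)\ge0,\qquad B(\xi)=1+\sum_{r=1}^sb^{2r}(\xi)\ge1,\qquad \tilde\omega(\xi)=\sqrt{A(\xi)/B(\xi)} .
$$

The Fourier coefficient $\hat u$ of a weak solution at a wave vector $k$ satisfies

$$
B(\varepsilon k)\,\partial_t^2\hat u+\varepsilon^{-2}A(\varepsilon k)\,\hat u=B(\varepsilon k)\,\hat f .
$$

We divide by $B(\varepsilon k)$ and write $D=-i\nabla$. Equation (1.2) becomes

$$
\partial_t^2\tilde u+\varepsilon^{-2}\,\tilde\omega(\varepsilon D)^2\,\tilde u=f. \tag{2.4}
$$

This is a collection of harmonic oscillators, and it determines $\tilde u$ uniquely.

### 2.2. A priori error estimate

We measure the data by

$$
M_m(t)=|u_0|_{m+1}+|u_1|_m+\int_0^t|f(\tau)|_m\,d\tau .
$$

**Theorem 2.3.** *Let $d\ge1$ and $\alpha\ge0$, and let $\tilde u$ solve an equation of the family $\mathcal E$. Assume that $u_0\in H^{\alpha+2}(\Omega)$, $u_1\in H^{\alpha+1}(\Omega)$ and $f\in L^1(0,\varepsilon^{-\alpha}T;H^{\alpha+1}(\Omega))$. Then, for $0\le t\le\varepsilon^{-\alpha}T$,*

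$$
\|u^\varepsilon(t)-\tilde u(t)\|_\Omega\le C\big(\varepsilon M_0(t)+t\,\varepsilon^{\alpha+1}M_{\alpha+1}(t)\big), \tag{2.5}
$$

*with $C$ independent of $T$. In particular, with time norms taken over $(0,\varepsilon^{-\alpha}T)$,*

$$
\|u^\varepsilon-\tilde u\|_{L^\infty(L^2)}\le C(1+T)\,\varepsilon\,\big(\|u_0\|_{H^{\alpha+2}}+\|u_1\|_{H^{\alpha+1}}+\|f\|_{L^1(H^{\alpha+1})}\big). \tag{2.6}
$$

**Remark 2.4.** Theorem 2.8 of [1] concerns $d\le3$, $\alpha\ge2$ and data of zero mean. With $\rho=\alpha+2s+2$, it states that

$$
\|u^\varepsilon-\tilde u\|_{L^\infty(W)}\le C_T\,\varepsilon\Big(\|u_0\|_{H^{\alpha+2}}+\|u_1\|_{H^{\alpha+2}}+\|f\|_{L^1(H^{\rho})}+\sum_{m=1}^{\rho+2}|\tilde u|_{L^\infty(H^m)}+\|\partial_t^2\tilde u\|_{L^\infty(H^\rho)}\Big),
$$

whenever the right-hand side is finite and $\tilde u$ and $f$ are regular enough. Here $\|w\|_W$ is the infimum of $\|w_1\|_\Omega+\|\nabla w_2\|_\Omega$ over the decompositions $w=w_1+w_2$ into $H^1$ functions of zero mean.

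Since $\|w\|_W\le\|w\|_\Omega$ and $\rho\ge\alpha+1$, estimate (2.6) implies this statement, with the same dependence of the constant. The reverse comparison of the two norms costs the Poincaré constant of $\Omega$, so (2.6) is stronger on large domains.

### 2.3. Comparison with other proofs in the literature

The proof in [1] inserts a two-scale adaptation of $\tilde u$ into the wave equation. The time derivatives in the residual are removed by a nested induction, the "inductive Boussinesq tricks". The proof then uses an auxiliary wave problem, a product estimate based on Sobolev embedding, an energy estimate, and a separate lemma on the odd order tensors. Here the induction is replaced by the division leading to (2.4), and no residual is ever propagated in time.

The closest work at arbitrary order is that of Benoit and Gloria [4], continued in [9]. The sum $\psi_N$ of Section 4.2 is their Taylor–Bloch wave. It rests on the link between cell problems and derivatives of Bloch waves, for which see [2, 6]. In [4] these approximate eigenfunctions are evolved in time. Their defect is rewritten by means of two further hierarchies of correctors and is controlled by energy estimates. The vanishing of the odd order tensors is proved by a separate algebraic induction. We use $\psi_N$ only as a test function against an exact eigenfunction. This one test gives both the dispersion relation and the vanishing of the odd orders. The method of [4] also covers non-periodic media, and [3, 9] give accuracy beyond $\mathcal O(\varepsilon)$. Our argument does neither.

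Exact Bloch waves were used for low order models in [7, 12]. The splitting of the error into an eigenfunction part and a frequency part is also familiar from the operator estimates of Birman and Suslina [5] and Dorodnyi and Suslina [8]. These works separate the lowest part of the spectrum from the rest and use its analytic dependence on $\xi$. The proof in [7] also needs elliptic regularity. We keep the splitting but use only the minimality of the eigenvalue. We never need to know that it is simple, separated from the other eigenvalues, or analytic in $\xi$.

## 3. Second main result: relation between the correctors

Formula (2.2) expresses $g^{2r}$ through $\chi^{2r+1}$. The next result shows that $\chi^1,\dots,\chi^{r+1}$ suffice.

**Theorem 3.1.** *For every $r\ge1$ we have $g^{2r}=(-1)^rk^r+h^r$, where*

$$
k^r=\big\langle(a\xi\cdot\xi)(\chi^r)^2\big\rangle_Y-\big\langle a\nabla\chi^{r+1}\cdot\nabla\chi^{r+1}\big\rangle_Y,\qquad
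h^r=\sum_{j,l=1}^r(-1)^{l+1}g^{2r-j-l}\langle\chi^j\chi^l\rangle_Y .
$$

Since $g^n=0$ for odd $n$, only indices $j,l$ of equal parity contribute to $h^r$. Separating the odd pairs from the even pairs gives the formula of [1, Theorem 3.5]. A relation of this kind was found independently by Duerinckx and Otto [10, Remark 2.5]. Our proof is the classical argument for Wigner's $2n+1$ rule in perturbation theory: the error in a Rayleigh quotient is quadratic in the error of the trial function.

## 4. Proofs of the main results

Sections 4.1 and 4.2 take place on the cell and involve neither time nor $\varepsilon$. Theorem 2.3 is proved in Section 4.3 and Theorem 3.1 in Section 4.4.

### 4.1. The ground state is close to a constant

For $\xi\in\mathbb R^d$, consider on $H^1_{\rm per}(Y)$ the Hermitian form

$$
q_\xi(v,w)=\big(a(\nabla+i\xi)v,(\nabla+i\xi)w\big)_Y .
$$

Let $\omega(\xi)\ge0$ be such that $\omega(\xi)^2$ is the minimum of $q_\xi(w,w)$ under the constraint $\|w\|_Y=1$. The minimum is attained by the Rellich theorem. Let $\phi_\xi$ be any minimizer, multiplied by a phase so that $\langle\phi_\xi\rangle_Y\ge0$. It satisfies

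$$
q_\xi(w,\phi_\xi)=\omega(\xi)^2\,(w,\phi_\xi)_Y\qquad\text{for all }w\in H^1_{\rm per}(Y). \tag{4.1}
$$

**Lemma 4.1.** *We have $\|\phi_\xi-1\|_{H^1(Y)}\le C|\xi|$.*

*Proof.* Write $\phi=\phi_\xi$. Comparison with the constant $1$ gives

$$
\lambda\|(\nabla+i\xi)\phi\|_Y^2\le q_\xi(\phi,\phi)\le q_\xi(1,1)\le\Lambda|\xi|^2 ,
$$

so $\|\nabla\phi\|_Y\le C|\xi|$. Since $0\le\langle\phi\rangle_Y\le1$, the Poincaré–Wirtinger inequality yields

$$
\|\phi-1\|_Y^2=2\big(1-\langle\phi\rangle_Y\big)\le2\big(1-\langle\phi\rangle_Y^2\big)=2\|\phi-\langle\phi\rangle_Y\|_Y^2\le C|\xi|^2 .\qquad\square
$$

### 4.2. The correctors as a test function

For $N\ge2$, set

$$
\psi_N=\sum_{n=0}^Ni^n\chi^n,\qquad P_N=\sum_{n=0}^{N-2}i^ng^n .
$$

For fixed $w\in H^1_{\rm per}(Y)$, the expression $q_\xi(\psi_N,w)-P_N\,(\psi_N,w)_Y$ is a polynomial in $\xi$ with coefficients bounded by $C\|w\|_{H^1(Y)}$. To compute its terms, note that

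$$
q_\xi(\psi_N,w)=\big(a(\nabla+i\xi)\psi_N,\nabla w\big)_Y-i\big(a(\nabla+i\xi)\psi_N,\xi w\big)_Y .
$$

For $0\le n\le N$, the part of degree $n$ of $(\nabla+i\xi)\psi_N$ is $i^n(\nabla\chi^n+\xi\chi^{n-1})$, and that of $-P_N\psi_N$ is $i^n\sum_{j=0}^{n-2}g^{n-2-j}\chi^j$. Hence the polynomial has no constant term, and for $1\le n\le N$ its part of degree $n$ is $i^n$ times the left-hand side of (2.1). All these parts vanish, so

$$
\big|q_\xi(\psi_N,w)-P_N\,(\psi_N,w)_Y\big|\le C|\xi|^{N+1}\|w\|_{H^1(Y)}\qquad\text{for }|\xi|\le1. \tag{4.2}
$$

**Lemma 4.2.** *For each $N\ge2$ there is $\delta\in(0,1]$ such that $|\omega(\xi)^2-P_N(\xi)|\le C|\xi|^{N+1}$ for $|\xi|\le\delta$. Moreover, $g^n=0$ for every odd $n$.*

*Proof.* Take $w=\psi_N$ in (4.1) and $w=\phi_\xi$ in (4.2). With Lemma 4.1, this gives

$$
|\omega(\xi)^2-P_N(\xi)|\,\big|(\psi_N,\phi_\xi)_Y\big|\le C|\xi|^{N+1}.
$$

Both $\psi_N$ and $\phi_\xi$ equal $1+\mathcal O(|\xi|)$ in $L^2(Y)$. Thus $|(\psi_N,\phi_\xi)_Y|\ge1/2$ for $|\xi|\le\delta$, which proves the estimate.

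As $\omega^2$ is real, $\operatorname{Im}P_N$ is a polynomial of degree at most $N$ that is $\mathcal O(|\xi|^{N+1})$. It is therefore zero. Its homogeneous parts are the $\pm g^n$ with $n\le N-2$ odd, and $N$ is arbitrary. $\square$

We can now compare the true frequency with the effective one.

**Lemma 4.3.** *For an equation of the family $\mathcal E$, there is $\delta>0$ such that*

$$
\min\{\omega(\xi),\tilde\omega(\xi)\}\ge c|\xi|\quad\text{and}\quad|\omega(\xi)-\tilde\omega(\xi)|\le C|\xi|^{\alpha+2}\qquad\text{for }|\xi|\le\delta .
$$

*Proof.* Let $P=P_{\alpha+2}$. By Lemma 4.2 and condition (ii) of Definition 2.1, $P=\sum_{r=0}^sc^r$. The recursion defining $c^r$ says exactly that $A-BP$ has no term of degree $2r+2$ for $0\le r\le s$. So all its terms have degree at least $2s+4\ge\alpha+3$. Since $B\ge1$, we obtain

$$
|\tilde\omega^2-P|\le|A-BP|\le C|\xi|^{\alpha+3}\qquad\text{for }|\xi|\le1 .
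$$

Lemma 4.2 gives the same bound for $|\omega^2-P|$ when $|\xi|\le\delta$. In particular, $\omega^2$ and $\tilde\omega^2$ both equal $a^0(\xi)+\mathcal O(|\xi|^3)$. The lower bound follows from (2.3) after reducing $\delta$. Dividing $|\omega^2-\tilde\omega^2|\le C|\xi|^{\alpha+3}$ by $\omega+\tilde\omega$ gives the second bound. $\square$

### 4.3. Proof of the a priori error estimate (Theorem 2.3)

**Reduction to $\varepsilon=1$.** The functions $u^\varepsilon(\varepsilon t,\varepsilon x)$ and $\tilde u(\varepsilon t,\varepsilon x)$ solve (1.1) and (2.4) with $\varepsilon=1$ on $\Omega/\varepsilon$. Their data are $u_0(\varepsilon x)$, $\varepsilon u_1(\varepsilon x)$ and $\varepsilon^2f(\varepsilon t,\varepsilon x)$. This change of variables replaces $t$ by $t/\varepsilon$ and $M_m(t)$ by $\varepsilon^{m+1}M_m(t)$. It thus suffices to prove (2.5) for $\varepsilon=1$, with a constant independent of $\Omega$ and $T$. We write $u$ for the solution of (1.1) in this case.

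Let $L$ be the nonnegative square root of the self-adjoint operator $-\nabla\cdot a\nabla$ on $L^2(\Omega)$. For a bounded continuous function $F$ on $[0,\infty)$, put

$$
E[F]=F(L)-F(\tilde\omega(D)).
$$

Let $F_t(\sigma)=\cos(t\sigma)$ and $G_t(\sigma)=\sin(t\sigma)/\sigma$, with $G_t(0)=t$. Duhamel's formula for both equations gives

$$
u(t)-\tilde u(t)=E[F_t]u_0+E[G_t]u_1+\int_0^tE[G_{t-\tau}]f(\tau)\,d\tau .
$$

Estimate (2.5) therefore follows from the two bounds

$$
\|E[F_t]v\|_\Omega\le C\big(|v|_1+t|v|_{\alpha+2}\big),\qquad\|E[G_t]v\|_\Omega\le C\big(|v|_0+t|v|_{\alpha+1}\big). \tag{4.3}
$$

To prove them, expand $v=\sum_\xi\hat v(\xi)e_\xi$ in the orthonormal basis of $\Omega$-periodic plane waves $e_\xi(x)=e^{i\xi\cdot x}$. Take $\delta$ as in Lemma 4.3, with $\delta<\pi/\max_j\ell_j$. Both $L$ and $\tilde\omega(D)$ annihilate constants, so $E[F]e_0=0$. We may treat the parts of $v$ with $|\xi|>\delta$ and with $0<|\xi|\le\delta$ separately.

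**Short waves.** Suppose that $\hat v$ is supported in $|\xi|>\delta$. Since $|F_t|\le1$ and $|G_t|\le t$,

$$
\|E[F_t]v\|_\Omega\le2\|v\|_\Omega\le2\delta^{-1}|v|_1,\qquad\|E[G_t]v\|_\Omega\le2t\|v\|_\Omega\le2t\,\delta^{-\alpha-1}|v|_{\alpha+1}.
$$

**One long wave.** Let $0<|\xi|\le\delta$, and let $X_\xi\subset L^2(\Omega)$ be the space of functions $e_\xi w$ with $w$ $Y$-periodic. It is the joint eigenspace of the translations by $\ell_1,\dots,\ell_d$ along the coordinate axes, for the eigenvalues $e^{i\xi_j\ell_j}$. These translations are unitary and commute with $L$, so $X_\xi$ reduces $L$.

We have $\|e_\xi w\|_\Omega=\|w\|_Y$ and $\nabla(e_\xi w)=e_\xi(\nabla+i\xi)w$. The form of $L^2$ on $X_\xi$ is therefore $q_\xi$. Hence $L\ge\omega(\xi)$ on $X_\xi$, and $L(e_\xi\phi_\xi)=\omega(\xi)\,e_\xi\phi_\xi$.

Splitting $e_\xi=e_\xi\phi_\xi+e_\xi(1-\phi_\xi)$, we obtain the identity

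$$
E[F]e_\xi=\big(F(\omega)-F(\tilde\omega)\big)\,e_\xi\phi_\xi+\big(F(L)-F(\tilde\omega)\big)\,e_\xi(1-\phi_\xi), \tag{4.4}
$$

where $\omega=\omega(\xi)$ and $\tilde\omega=\tilde\omega(\xi)$ are numbers. By Lemma 4.3, both numbers and the spectrum of $L$ on $X_\xi$ lie in $I=[c|\xi|,\infty)$. Lemmas 4.1 and 4.3 then give

$$
\|E[F]e_\xi\|_\Omega\le C|\xi|^{\alpha+2}\sup_I|F'|+C|\xi|\sup_I|F| .
$$

For $\sigma>0$ we have $|F_t|\le1$, $|F_t'|\le t$, $|G_t|\le1/\sigma$ and $|G_t'|\le2t/\sigma$. Consequently,

$$
\|E[F_t]e_\xi\|_\Omega\le C\big(|\xi|+t|\xi|^{\alpha+2}\big),\qquad\|E[G_t]e_\xi\|_\Omega\le C\big(1+t|\xi|^{\alpha+1}\big). \tag{4.5}
$$

**Sum of the long waves.** By (4.4), $E[F]e_\xi\in X_\xi$. Since $\delta<\pi/\max_j\ell_j$, distinct wave vectors with $|\xi|\le\delta$ give distinct tuples $(e^{i\xi_j\ell_j})_{j}$. Their spaces $X_\xi$ are thus mutually orthogonal. If $\hat v$ is supported in $0<|\xi|\le\delta$, it follows that

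$$
\|E[F]v\|_\Omega^2=\sum_\xi|\hat v(\xi)|^2\,\|E[F]e_\xi\|_\Omega^2 .
$$

Inserting (4.5) and using Parseval's identity proves (4.3), and hence (2.5). Finally, (2.6) follows because $t\varepsilon^{\alpha+1}\le T\varepsilon$. $\square$

### 4.4. Proof of the relation between the correctors (Theorem 3.1)

Take $N=2r+2$ and set $Q(v,w)=q_\xi(v,w)-P_N\,(v,w)_Y$. This form is Hermitian, because $P_N$ is real by Lemma 4.2. Split $\psi_N=v+z$ with $v=\sum_{n=0}^ri^n\chi^n$. By (4.2),

$$
Q(v,v)-Q(z,z)=\operatorname{Re}Q(\psi_N,v-z)=\mathcal O(|\xi|^{2r+3}).
$$

The polynomials $Q(v,v)$ and $Q(z,z)$ thus have the same part of degree $2r+2$.

Since $z=i^{r+1}\chi^{r+1}+\mathcal O(|\xi|^{r+2})$ in $H^1(Y)$, this part of $Q(z,z)$ is $\langle a\nabla\chi^{r+1}\cdot\nabla\chi^{r+1}\rangle_Y$.

The term of highest degree in $(\nabla+i\xi)v$ is $i^{r+1}\xi\chi^r$. Hence the part of degree $2r+2$ of $Q(v,v)$ is

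$$
\big\langle(a\xi\cdot\xi)(\chi^r)^2\big\rangle_Y-(-1)^r\sum_{j,l=0}^r(-1)^lg^{2r-j-l}\langle\chi^j\chi^l\rangle_Y .
$$

The correctors $\chi^1,\dots,\chi^r$ have zero mean, so the double sum equals $g^{2r}-h^r$. Equating the two parts gives $k^r=(-1)^r(g^{2r}-h^r)$, which is the claim. $\square$

## 5. Conclusion

The error estimate of [1] follows from two facts on the cell: the Bloch ground state is close to a constant, and the cell problems give its energy to any order. They account for the two terms in (2.5). The first term measures the distance between a plane wave and an exact eigenfunction, and it does not grow as the wave propagates. The second is the accumulated phase error.

The effective equation enters the proof only through its frequency $\tilde\omega$. The sign conditions make this frequency real, and the constraints fix the Taylor polynomial of its square. Estimate (2.5) therefore holds for any model of the form (2.4) with $\tilde\omega\ge0$ and $\tilde\omega^2=P_{\alpha+2}+\mathcal O(|\xi|^{\alpha+3})$, with a constant that depends on this remainder.

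## References

[1] A. Abdulle and T. Pouchon, *Effective models and numerical homogenization for wave propagation in heterogeneous media on arbitrary timescales*, Found. Comput. Math. 20 (2020). Numbering refers to arXiv:1905.09062.

[2] G. Allaire, M. Briane and M. Vanninathan, *A comparison between two-scale asymptotic expansions and Bloch wave expansions for the homogenization of periodic structures*, SeMA J. 73 (2016).

[3] G. Allaire, A. Lamacz-Keymling and J. Rauch, *Crime pays; homogenized wave equations for long times*, Asymptot. Anal. 128 (2022); arXiv:1803.09455.

[4] A. Benoit and A. Gloria, *Long-time homogenization and asymptotic ballistic transport of classical waves*, Ann. Sci. Éc. Norm. Supér. 52 (2019); arXiv:1701.08600.

[5] M. Sh. Birman and T. A. Suslina, *Operator error estimates in the homogenization problem for nonstationary periodic equations*, St. Petersburg Math. J. 20 (2009).

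[6] C. Conca, R. Orive and M. Vanninathan, *Bloch approximation in homogenization and applications*, SIAM J. Math. Anal. 33 (2002), 1166–1198.

[7] T. Dohnal, A. Lamacz and B. Schweizer, *Bloch-wave homogenization on large time scales and dispersive effective wave equations*, Multiscale Model. Simul. 12 (2014); arXiv:1302.4865.

[8] M. A. Dorodnyi and T. A. Suslina, *Spectral approach to homogenization of hyperbolic equations with periodic coefficients*, J. Differential Equations 264 (2018); arXiv:1708.00859.

[9] M. Duerinckx, A. Gloria and M. Ruf, *A spectral ansatz for the long-time homogenization of the wave equation*, J. Éc. polytech. Math. 11 (2024), 523–587.

[10] M. Duerinckx and F. Otto, *Higher-order pathwise theory of fluctuations in stochastic homogenization*, arXiv:1903.02329.

[11] A. Lamacz, *Dispersive effective models for waves in heterogeneous media*, Math. Models Methods Appl. Sci. 21 (2011).

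[12] F. Santosa and W. W. Symes, *A dispersive effective medium for wave propagation in periodic composites*, SIAM J. Appl. Math. 51 (1991).
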